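\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\tfirst}{\mathrm{first}}
\newcommand{\tinner}{\mathrm{inner}}
\newcommand{\tlast}{\mathrm{last}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Recognising Digit Sets]{Recognising Basic and Non-Adjacent Digit Sets \\ is PSPACE-Complete}
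\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A complete residue system modulo an integer $b$ which contains $0$ is called
  basic if every integer has a finite expansion to the base $b$ with these
  digits. There are analogous notions for width-$w$ non-adjacent forms and for
  de Bruijn's periodic binary bases. In each case the known general test takes
  exponential time, and no efficient characterisation has been found.

  We show that all three recognition problems are PSPACE-complete. For
  non-adjacent forms this holds for every fixed rational or imaginary quadratic
  base, including the base $2$ and the bases coming from Koblitz curves.

  The problems remain hard when the number of digits is a fixed, sufficiently
  large constant. They are then EXPSPACE-complete for digits in sparse
  notation, and for digits in binary notation they cannot be solved in
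  polynomial time unless E $=$ ESPACE. Furthermore, it is undecidable whether
  all members of a one-parameter family of digit sets are basic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\tau$ be a rational integer or an imaginary quadratic integer with
$\abs\tau>1$. We want to write the elements of $\Z[\tau]$ as finite sums
$\sum_j\eta_j\tau^j$ with digits $\eta_j$ from a set $\cD$ containing $0$. If
$\cD$ is a complete residue system modulo $\tau$, then the digits are forced one
after the other, and the only question is whether this process always stops. If
it does, then $\cD$ is called \emph{basic}.

The same question comes up in two related settings. In a width-$w$ non-adjacent
form, non-zero digits are at least $w$ positions apart and are forced by a
congruence modulo $\tau^w$. A digit set for which all these expansions are
finite is called a \emph{$w$-NADS}. In de Bruijn's setting the base is $2$, and
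the only non-zero digit is an odd number depending periodically on the position.

Which digit sets are good? This problem goes back to de Bruijn~\cite{dB50} in
1950. It was taken up by Matula~\cite{Mat82} for general integer bases and by
Muir and Stinson~\cite{MS04} for non-adjacent forms. Any single instance can be
decided by following all numbers up to about the size of the largest digit,
which takes time exponential in the length of the input. Apart from this, there
are sufficient conditions, necessary conditions and infinite families, see
Section~\ref{sec:background}. We know of no earlier lower bound for the
complexity of any of the three problems.

In this paper we determine their complexity. Theorem~\ref{thm:complete} states
that all three are $\cc{PSPACE}$-complete. Hence no criterion can be checked in
polynomial time unless $\cc{P}=\cc{PSPACE}$, and neither the good nor the bad
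digit sets have short certificates unless $\cc{NP}=\cc{PSPACE}$. For
non-adjacent forms the base may be fixed arbitrarily in advance.

One might hope that the difficulty is caused by the growing number of digits.
Theorem~\ref{thm:fixed} shows that this is not so. It deals with one fixed large
base, one fixed large width, or one fixed large period. Two unconditional
consequences are given as well. The shortest cycle obstructing the finiteness of
the expansions can be as long as a power of the largest digit
(Corollary~\ref{cor:long}), and no algorithm recognises the one-parameter
families of basic digit sets (Corollary~\ref{cor:families}).

The idea of the proofs is the following. We start with representatives of
minimal norm as digits. They shrink every number, so they destroy information.
Some of them are then changed by a multiple of a high power of the base. Whenever
such a special digit is used, it leaves a message which is read many positions
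later, and the messages carry out a computation. The point needing care is that
a digit set is good only if \emph{all} numbers have finite expansions, and most
numbers do not encode a computation at all. We have to show that these numbers
cannot produce additional cycles.

Section~\ref{sec:cycles} contains the definitions and the classical criterion in
terms of cycles. In Section~\ref{sec:rec} we translate a space bounded machine
into a recurrence all of whose periodic solutions contain an accepting
computation. Sections~\ref{sec:basic}, \ref{sec:nads} and~\ref{sec:debruijn}
realise any such recurrence by a digit set of each of the three kinds. Their
requirements are listed in Table~\ref{tab:overview}. The main results follow in
Section~\ref{sec:main}.

\begin{table}[ht]
  \centering
  \begin{tabular}{l|l|l|l}
    \hline
    & expansions & base & width or period \\
    \hline
    Proposition~\ref{pro:basic} & ordinary & $\abs\tau\geq2(m+1)^4+2$ & $w=1$ \\
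    Proposition~\ref{pro:nads} & non-adjacent & any $\tau$ & $w\geq w_0=O(\log m)$ \\
    Proposition~\ref{pro:debruijn} & de Bruijn & $2$ & $s\geq s_0=O(m^4\log m)$ \\
    \hline
  \end{tabular}
  \medskip
  \caption{What is needed to realise a recurrence with $m$ symbols.}
  \label{tab:overview}
\end{table}

\section{Background}
\label{sec:background}

De Bruijn~\cite{dB50} studied the sequences of odd integers $d_p$ for which every
integer is a finite sum of distinct terms $2^pd_p$. For periodic sequences he
gave a criterion equivalent to the absence of cycles. He returned to the period
$2$ in~\cite{dB64}, and the period $3$ was considered by Woo~\cite{Woo75}.
Matula~\cite{Mat82} proved the corresponding criterion for an arbitrary integer
base $b$ and found infinitely many basic digit sets for each $\abs b\geq3$.
Decision algorithms for lattices of higher rank are discussed by Burcsi,
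Kov\'acs and Papp-Varga~\cite{BKP08}.

Non-adjacent forms speed up scalar multiplication on elliptic curves. The base is
either $2$ or, for Koblitz curves, an imaginary quadratic integer, cf.\
Solinas~\cite{Sol00}. Muir and Stinson~\cite{MS04} investigated for which $x$
the set $\{0,1,x\}$ is a $2$-NADS to the base $2$. Their work was continued by
Avoine, Monnerat and Peyrin~\cite{AMP04} and by Heuberger and
Prodinger~\cite{HP06}. Avanzi, Heuberger and Prodinger~\cite{AHP11} gave a finite
test for arbitrary digit sets of any width to the base of a binary Koblitz curve.

The most general positive results concern representatives of minimal norm.
Germ\'an and Kov\'acs~\cite{GK07} used them to construct number systems for
sufficiently expanding bases. Heuberger and Krenn~\cite{HK13} proved that they
form a $w$-NADS for each imaginary quadratic base and each $w\geq2$. We need only
the elementary contraction property behind these results, namely
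\eqref{eq:minimal} below.

The simulation of a Turing machine by local rules is standard. Space bounded
computations have been encoded in the periods of tilings by Jeandel and
Vanier~\cite{JV15}, and Section~\ref{sec:rec} is a one-dimensional variant of
that idea. For complexity classes and padding arguments we refer to
Papadimitriou~\cite{Pap94}. We recall that
\begin{equation*}
  \cc{E}=\cc{DTIME}(2^{O(n)}),\qquad
  \cc{ESPACE}=\cc{DSPACE}(2^{O(n)}),\qquad
  \cc{EXPSPACE}=\cc{DSPACE}(2^{n^{O(1)}}).
\end{equation*}

\section{Digit Sets and Cycles}
\label{sec:cycles}

Throughout the paper, $\tau$ is a rational integer or an imaginary quadratic
algebraic integer with $\abs\tau>1$, and $R=\Z[\tau]$. Then $\abs\tau\geq\sqrt2$,
and all non-zero elements of $R$ have absolute value at least $1$.

\begin{definition}[Non-Adjacent and Basic Digit Sets]
  Let $w\geq1$. A \emph{digit set of width $w$} is a set $\cD\subseteq R$ formed
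  by $0$ together with one element from each of those residue classes modulo
  $\tau^w$ which are not contained in $\tau R$. It is a \emph{$w$-NADS} if each
  element of $R$ is a finite, possibly empty, sum $\sum_{j\geq0}\eta_j\tau^{e_j}$
  with $\eta_j\in\cD\setminus\{0\}$, $e_0\geq0$ and $e_{j+1}\geq e_j+w$. A
  $1$-NADS is called \emph{basic}.
\end{definition}

\begin{definition}[Basic Sequences]
  Let $(d_p)_{p\in\Z}$ be a sequence of odd integers with a given period $s$. It
  is \emph{basic} if each integer is a finite sum $\sum_{p\geq0}\eps_p2^pd_p$
  with $\eps_p\in\{0,1\}$.
\end{definition}

For a digit set $\cD$ of width $w$ and $x\in R$, we put $d(x)=0$ if $\tau$ divides
$x$. Otherwise $d(x)$ is the digit congruent to $x$ modulo $\tau^w$. We set
$\Phi(x)=(x-d(x))/\tau$.

\begin{definition}[Cycles]
  A \emph{cycle} of a digit set is a periodic sequence $(x_p)_{p\in\Z}$ in $R$
  with $x_{p+1}=\Phi(x_p)$. A \emph{cycle} of the sequence $(d_p)$ is a periodic
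  sequence $(x_p)_{p\in\Z}$ in $\Z$ with
  \begin{equation}\label{eq:db-step}
    2x_{p+1}=x_p-\eps_pd_p,\qquad\eps_p\in\{0,1\}.
  \end{equation}
  A cycle is \emph{non-trivial} if it is not identically zero. Its
  \emph{length} is its least period, where in the second case only multiples of
  $s$ are admitted.
\end{definition}

Note that \eqref{eq:db-step} forces $\eps_p\equiv x_p\pmod 2$. The following
criterion is classical, cf.\ \cite{dB50,Mat82,MS04}.

\begin{lemma}[Cycle Criterion]\label{lem:criterion}
  A digit set of width $w$ is a $w$-NADS if and only if it has no non-trivial
  cycle. A periodic sequence of odd integers is basic if and only if it has no
  non-trivial cycle.
\end{lemma}

\begin{proof}
  In any expansion of $x$, the digit at position $0$ is $d(x)$, and the other
  digits form an expansion of $\Phi(x)$. On the other hand, if $d(x)\neq0$, then
  $\tau^{w-1}$ divides $\Phi(x)$, so the next $w-1$ digits produced by $\Phi$
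  vanish. Thus $x$ has an expansion if and only if its orbit reaches the fixed
  point $0$. Let $H$ be the largest absolute value of a digit. Then
  \begin{equation}\label{eq:contraction}
    \abs{\Phi(x)}\leq(\abs x+H)/\abs\tau,
  \end{equation}
  so each orbit is bounded and hence eventually periodic. This proves the first
  statement. The second one is obtained in the same way from
  \eqref{eq:db-step}, by considering the pairs $(x_p,p\bmod s)$.
\end{proof}

Unless stated otherwise, an instance of a decision problem lists all digits, or
$d_0,\dots,d_{s-1}$, in \emph{binary notation}. Elements of a quadratic ring are
given by their two coordinates. In \emph{sparse notation}, a digit is given as a
sum of terms $a\tau^n$, where both $a\in R$ and $n\geq0$ are written in binary.
For sequences we take $\tau=2$.

\begin{lemma}[Upper Bounds]\label{lem:upper}
  The existence of a non-trivial cycle can be decided in polynomial space for
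  binary notation and in exponential space for sparse notation.
\end{lemma}

\begin{proof}
  By \eqref{eq:contraction}, the set $\{x\in R:\abs x\leq3H\}$ is mapped into
  itself and contains all cycles. Let $B=O(H^2)$ be its cardinality. We check for
  one element after the other whether it reaches $0$ within $B$ steps, or within
  $sB$ steps in the case of a sequence. This takes polynomial space. An instance
  in sparse notation is first converted to binary notation.
\end{proof}

In each residue class modulo $\tau^w$ we fix an element of least absolute value
and call it the \emph{minimal representative}. If $r$ is the minimal
representative of $x$, then
\begin{equation}\label{eq:minimal}
  \abs r\leq\abs x\qquad\text{and}\qquad\abs r\leq\abs\tau^{w+1}.
\end{equation}
The second inequality holds because rounding the coordinates of $x/\tau^w$ gives
an element of $R$ at distance at most $(1+\abs\tau)/2\leq\abs\tau$.

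\section{Recurrences with a Long Delay}
\label{sec:rec}

This section is independent of the base. For an integer $L\geq3$ we use the four
delays
\begin{equation*}
  (h_1,h_2,h_3,h_4)=(1,\,L+1,\,L,\,L-1).
\end{equation*}

\begin{definition}[Rules and Solutions]
  A \emph{rule} consists of a finite set $\Sigma$ of symbols and a map
  $F\colon\dom F\to\Sigma$ with $\dom F\subseteq\Sigma^4$. An
  \emph{$L$-solution} is a periodic sequence $(c_t)_{t\in\Z}$ in $\Sigma$ such
  that
  \begin{equation*}
    c_t=F(c_{t-h_1},c_{t-h_2},c_{t-h_3},c_{t-h_4})
  \end{equation*}
  for all $t$. In particular, the right hand side has to be defined.
\end{definition}

By a \emph{machine} we mean a deterministic Turing machine with a single tape of
$\ell\geq3$ cells, whose two end cells are marked and which the head never
leaves. The machine \emph{accepts $\ell$} if it reaches its accepting state when
started on the first cell of an otherwise blank tape of that length. We may
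assume that it accepts on the first cell, after erasing it, and that nothing
changes afterwards.

The \emph{state of a cell} consists of its tape symbol, including a possible end
mark, and the state of the head if the head is there. Let $\Gamma$ be the set of
these states and $K=\#\Gamma\geq3$. The next state of a cell is a function $\psi$
of the states of its left neighbour, of itself and of its right neighbour, where
$\bot$ stands for a missing neighbour. The initial state $\iota(\theta)$ of a cell
depends only on its type $\theta\in\{\tfirst,\tinner,\tlast\}$. There are at most
$K^\ell$ configurations. Hence there is a state $\xi_+\in\Gamma$ such that $\ell$
is accepted if and only if the first cell is in state $\xi_+$ after exactly
$K^\ell-1$ steps.

\begin{proposition}[Simulation of a Machine]\label{pro:machine}
  From a machine $\cM$ one can compute in polynomial time a rule with the
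  following properties for all $L\geq3$.
  \begin{enumerate}[(a)]
  \item If $\cM$ accepts $L$, then there is an $L$-solution.
  \item If there is an $L$-solution with period $P$, then $\cM$ accepts a divisor
    $\ell$ of $L$ such that $L/\ell$ is odd and $P\geq2^\ell$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  A symbol is a tuple $c=(\theta,\kappa,n,z,o,\varphi,\xi)$. It consists of a
  type $\theta$, a colour $\kappa\in\{0,1\}$, a counter digit
  $n\in\{0,\dots,K-1\}$, three bits $z$, $o$, $\varphi$, and a state
  $\xi\in\Gamma$. So there are $48K^2$ symbols. We write $[\,\cdot\,]$ for the
  truth value of a statement. The symbol $c_t$ is computed as follows.
  \begin{enumerate}[(R1)]
  \item We set $\theta_t=\theta_{t-L}$ and $\kappa_t=1-\kappa_{t-L}$.
  \item If $\theta_t=\tfirst$, then
    \begin{equation*}
      n_t=(n_{t-L}+1)\bmod K,\quad z_t=[n_t=0],\quad o_t=[n_t=1],\quad
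      \varphi_t=z_{t-1}.
    \end{equation*}
    Otherwise,
    \begin{equation*}
      n_t=(n_{t-L}+z_{t-1})\bmod K,\quad z_t=z_{t-1}[n_t=0],\quad
      o_t=o_{t-1}[n_t=0],\quad\varphi_t=\varphi_{t-1}.
    \end{equation*}
  \item If $\varphi_t=1$, then $\xi_t=\iota(\theta_t)$. Otherwise
    $\xi_t=\psi(\xi_{t-L-1},\xi_{t-L},\xi_{t-L+1})$, where the first argument is
    replaced by $\bot$ if $\theta_t=\tfirst$, and the third one if
    $\theta_t=\tlast$.
  \end{enumerate}
  We leave $F$ undefined unless the following conditions hold.
  \begin{enumerate}[(C1)]
  \item The pair $(\theta_{t-1},\theta_t)$ is one of $(\tfirst,\tinner)$,
    $(\tinner,\tinner)$, $(\tinner,\tlast)$, $(\tlast,\tfirst)$, and we have
    $\kappa_t\neq\kappa_{t-1}$ if and only if $\theta_t=\tfirst$.
  \item If $\theta_t=\tlast$, then $o_t=\varphi_t$.
  \item If $\theta_t=\tfirst$ and $\varphi_t=1$, then $\xi_{t-L}=\xi_+$.
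  \end{enumerate}
  All of this depends only on $c_{t-h_1},\dots,c_{t-h_4}$.

  We begin with (b). By (R1) and (C1), any $L$ consecutive positions contain an
  odd number of positions of type $\tfirst$. Therefore $\Z$ is divided into
  \emph{segments}, each running from a position of type $\tfirst$ to the next one
  of type $\tlast$ and having length at least $3$. Translation by $L$ maps
  segments to segments.

  For a segment $I$ of length $\ell$, let $N(I)$ be the number whose digits to
  the base $K$ are the $n_t$ with $t\in I$, the least significant one coming
  first. The bit $z_t$ tells whether all digits of $I$ up to position $t$ vanish.
  So (R2) is the usual addition of $1$ with carries, and we have
  \begin{equation}\label{eq:counter}
    N(I+kL)\equiv N(I)+k\pmod{K^\ell}\qquad\text{for all $k\in\Z$.}
  \end{equation}
  At the last position of $I$ we have $z=[N(I)=0]$ and $o=[N(I)=1]$. Let $I'$ be
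  the segment following $I$ and let $\ell'$ be its length. On $I'$, the bit
  $\varphi$ is constantly equal to $[N(I)=0]$. Thus (C2) yields
  \begin{equation*}
    N(I+kL)=0\iff N(I'+kL)=1.
  \end{equation*}
  By \eqref{eq:counter}, the left hand side describes one residue class of
  integers $k$ modulo $K^\ell$, and the right hand side one modulo $K^{\ell'}$.
  Hence $\ell=\ell'$. So all segments have the same length $\ell$, and $L/\ell$
  is an odd integer.

  On $I'+kL$ we have $\varphi=1$ for exactly one residue class of $k$ modulo
  $K^\ell$. For such a $k$, the states $\xi$ on $I'+kL$ form the initial
  configuration of $\cM$. By (R3), the next $K^\ell-1$ translates carry the next
  $K^\ell-1$ configurations. On the translate after these we have $\varphi=1$
  again, and (C3) shows that $\cM$ accepts $\ell$. Finally, by
  \eqref{eq:counter} the solution has at least $K^\ell$ different blocks of
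  length $\ell$, so $P\geq K^\ell$.

  To prove (a), we use the segments $\{jL,\dots,jL+L-1\}$ for $j\in\Z$. The $j$th
  one gets the colour $j\bmod2$, the counter value $j\bmod K^L$, and the
  configuration of $\cM$ after $(j-1)\bmod K^L$ steps. The bits $z$, $o$ and
  $\varphi$ are given by (R2). Then $\varphi=1$ holds exactly on the segments
  with $j\equiv1\pmod{K^L}$. All requirements are satisfied, (C3) because $L$ is
  accepted, and the sequence has period $2LK^L$.
\end{proof}

\section{Realisation by Complete Residue Systems}
\label{sec:basic}

Let $(\Sigma,F)$ be a rule with $m$ symbols, let $L\geq3$, and set $M=m+1$. In
this section we have $w=1$, and we assume
\begin{equation}\label{eq:large-base}
  \abs\tau\geq2M^4+2.
\end{equation}
We identify $\Sigma$ with $\{1,\dots,m\}$. For $a\in\{0,\dots,m\}^4$ we put
\begin{equation*}
  u(a)=\sum_{i=1}^4M^{i-1}a_i,\qquad\text{and we set}\qquad
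  W=\sum_{i=1}^4M^{i-1}\tau^{h_i}.
\end{equation*}
The map $u$ is injective. Since $0\leq u(a)<M^4<\abs\tau/2$, each $u(a)$ is the
only element of least absolute value in its residue class modulo $\tau$.

Let $\cD_L$ be the set of all minimal representatives modulo $\tau$, except that
for $a\in\dom F$ we replace $u(a)$ by
\begin{equation}\label{eq:special-basic}
  u(a)-F(a)W.
\end{equation}
As $\tau$ divides $W$ and $u(a)\neq0$ for $a\in\Sigma^4$, this is a digit set of
width $1$.

\begin{proposition}\label{pro:basic}
  The digit set $\cD_L$ has a non-trivial cycle if and only if there is an
  $L$-solution. A non-trivial cycle of length $P$ gives a solution of period at
  most $P$.
\end{proposition}

\begin{proof}
  For a periodic sequence $(c_t)$ in $\{0,\dots,m\}$ we define
  \begin{equation*}
    u_t=u(c_{t-h_1},\dots,c_{t-h_4})\qquad\text{and}\qquad
    y_t=\sum_{i=1}^4M^{i-1}\sum_{k=1}^{h_i}c_{t-k}\tau^{h_i-k}.
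  \end{equation*}
  Shifting the index $k$ gives
  \begin{equation}\label{eq:pending}
    \tau y_{t+1}=y_t-u_t+c_tW.
  \end{equation}
  If $(c_t)$ is an $L$-solution, then $u_t-c_tW$ is a non-zero digit. So
  \eqref{eq:pending} says that $(y_t)$ is a non-trivial cycle.

  Conversely, let $(x_t)$ be a non-trivial cycle and let $r_t$ be the minimal
  representative of $x_t$. We set $c_t=F(a)$ if $r_t=u(a)$ with $a\in\dom F$, and
  $c_t=0$ otherwise. In both cases we have $\tau x_{t+1}=x_t-r_t+c_tW$. By
  \eqref{eq:pending}, the periodic sequence $g_t=x_t-y_t$ satisfies
  \begin{equation*}
    \tau g_{t+1}=g_t+u_t-r_t.
  \end{equation*}
  Thus $r_t$ is also the minimal representative of $g_t+u_t$, and
  \eqref{eq:minimal} gives $\abs\tau\abs{g_{t+1}}\leq2\abs{g_t}+2u_t$. Taking
  the maximum over $t$ and using \eqref{eq:large-base}, we obtain
  \begin{equation*}
    \max_t\abs{g_t}\leq\frac{2(M^4-1)}{\abs\tau-2}<1.
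  \end{equation*}
  Hence $x_t=y_t$ and $r_t=u_t$ for all $t$.

  Since the cycle is non-trivial, there is a $t$ with $c_t\neq0$. For any such
  $t$, the injectivity of $u$ shows that $(c_{t-h_1},\dots,c_{t-h_4})$ belongs to
  $\dom F$ and is mapped to $c_t$. In particular $c_{t-1}\neq0$. By induction and
  periodicity no $c_t$ vanishes, and $(c_t)$ is an $L$-solution.
\end{proof}

\section{Realisation by Non-Adjacent Digit Sets}
\label{sec:nads}

Let $(\Sigma,F)$ be a rule with $m$ symbols and let $L\geq3$. Now $\tau$ is
arbitrary. Here a new difficulty appears. The non-zero digits of a non-adjacent
form may be more than $w$ positions apart, so a message may be read at a wrong
offset. To exclude this, we repeat one of the messages at irregular distances.

We identify $\Sigma$ with $\{1+j\tau:0\leq j<m\}$. So no symbol is divisible by
$\tau$, and all symbols have absolute value at most $m\abs\tau$. Let $G$ be the
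least positive integer with
\begin{equation}\label{eq:G}
  \abs\tau^G>38m,
\end{equation}
and let $w\geq w_0=1280G$. We use nine \emph{slots} $k=0,\dots,8$ at the
positions
\begin{equation*}
  n_k=5G(2^k-1).
\end{equation*}
These positions are at least $5G$ apart, and $n_8+5G\leq w$. The slots $k=1,2,3$
are called \emph{far}, and for them we set $\alpha(k)=k+1$. The other six slots
are called \emph{near}, and for them we set $\alpha(k)=1$. We write
$\delta_k=h_{\alpha(k)}$, so $\delta_k=1$ for the near slots. For $a\in\Sigma^4$
we put
\begin{equation*}
  u(a)=\sum_{k=0}^8a_{\alpha(k)}\tau^{n_k},\qquad\text{and we set}\qquad
  W=\sum_{k=0}^8\tau^{\delta_kw+n_k}.
\end{equation*}

No $u(a)$ is divisible by $\tau$. Moreover, $u(a)\equiv u(a')\pmod{\tau^w}$
implies $a=a'$. Indeed, the difference of the symbols in the lowest slot where
they disagree would be divisible by $\tau^{5G}$, whereas its absolute value is
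less than $m\abs\tau<\abs\tau^{5G}$.

So we can define a digit set $\cD_L$ of width $w$ as follows. For $a\in\dom F$,
the class of $u(a)$ is represented by the \emph{special} digit $u(a)-F(a)W$.
Every other class not contained in $\tau R$ is represented by its minimal
representative, which we call an \emph{ordinary} digit.

\begin{proposition}\label{pro:nads}
  The digit set $\cD_L$ has a non-trivial cycle if and only if there is an
  $L$-solution. A non-trivial cycle of length $P$ gives a solution of period at
  most $P$.
\end{proposition}

The proof needs two lemmata. Let $(x_p)$ be a non-trivial cycle. Its digits
$d(x_p)$ are not all zero, because otherwise $\abs{x_p}$ would decrease strictly.
Let $\eta_j$, $j\in\Z$, be the non-zero digits in their natural order and $e_j$
their positions, so that $e_{j+1}\geq e_j+w$. If $\eta_j$ is special, we write
\begin{equation*}
  \eta_j=u(a^{(j)})-c_jW\qquad\text{with}\qquad c_j=F(a^{(j)}).
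\end{equation*}

We fix an index $j$ for which $\eta_j$ is special, and we shift the positions so
that $e_j=0$. We sum the equations $d(x_p)\tau^p=\tau^px_p-\tau^{p+1}x_{p+1}$
over all $p<w$. Since $(x_p)$ is bounded, this gives an absolutely convergent
series
\begin{equation}\label{eq:series}
  \sum_{i\leq j}\eta_i\tau^{e_i}=-\tau^wx_w\in\tau^wR.
\end{equation}
Each summand belonging to a special digit is split into $18$ \emph{terms}, namely
the
\begin{equation*}
  \text{\emph{read terms}}\quad a^{(i)}_{\alpha(k)}\tau^{e_i+n_k}
  \qquad\text{and the \emph{written terms}}\quad-c_i\tau^{e_i+\delta_kw+n_k}
\end{equation*}
for $0\leq k\leq8$. The displayed exponent is the \emph{position} of the term.
For $q\geq0$, let $S(q)$ be the sum of all terms of position at most $q$ and of
all summands in \eqref{eq:series} belonging to ordinary digits.

\begin{lemma}[Gaps]\label{lem:gap}
  Let $q\geq0$ and $q+G<w$. If no term has its position in $\{q+1,\dots,q+G\}$,
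  then $S(q)=0$.
\end{lemma}

\begin{proof}
  There are only finitely many terms of position greater than $q$, and all of
  them lie in $\tau^{q+G+1}R$. So \eqref{eq:series} shows
  $S(q)\in\tau^{q+G+1}R$.

  For each of the $18$ kinds of terms, the positions belonging to different
  indices $i$ are at least $w$ apart. As $\abs\tau^w\geq2$, each kind
  contributes at most $2m\abs\tau^{q+1}$ to $\abs{S(q)}$. An ordinary digit
  $\eta_i$ has $i<j$, and \eqref{eq:minimal} gives
  $\abs{\eta_i\tau^{e_i}}\leq\abs\tau^{e_i+w+1}$ with $e_i+w\leq0$. So the
  ordinary digits contribute at most $2\abs\tau$. By \eqref{eq:G} we get
  \begin{equation*}
    \abs{S(q)}\leq38m\abs\tau^{q+1}<\abs\tau^{q+G+1},
  \end{equation*}
  and therefore $S(q)=0$.
\end{proof}

\begin{lemma}[Synchronisation]\label{lem:sync}
  If $\eta_j$ is special, then $\eta_{j-1}$ is special and $e_{j-1}=e_j-w$.
\end{lemma}

\begin{proof}
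  We keep the normalisation $e_j=0$ and set $\Delta=-e_{j-1}-w\geq0$. The read
  terms with $i<j$ have negative positions, and so have the near written terms
  with $i<j-1$. The written terms with $i=j$ have positions at least $w$. Hence
  only the following terms can have a position in $[0,w)$:
  \begin{enumerate}[(i)]
  \item the read terms of $\eta_j$, at the positions $n_k$;
  \item if $\eta_{j-1}$ is special, its near written terms, at positions of the
    form $n_{k'}-\Delta$;
  \item at most one written term for each of the three far slots.
  \end{enumerate}

  The five intervals $[n_k-2G,n_k+2G]$ with $4\leq k\leq8$ are disjoint and lie
  in $[1,w)$. At least two of them contain no term of kind (iii). Consider one
  such $k$. Besides the read term at $n_k$, its interval contains at most one
  term, since the terms of kind (ii) are at least $5G$ apart.

  Suppose that the read term is the only one in $[n_k-G,n_k+G]$. Then
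  Lemma~\ref{lem:gap} applies to $q=n_k-G-1$ and to $q=n_k$. Subtracting the two
  sums gives $a^{(j)}_1\tau^{n_k}=0$, which is false. So $\eta_{j-1}$ is special,
  and there is a term of kind (ii) at a position $p=n_{k'}-\Delta$ with
  $\abs{p-n_k}\leq G$. Now Lemma~\ref{lem:gap} applies to $q=n_k-2G-1$ and to
  $q=n_k+G$, and we obtain
  \begin{equation*}
    a^{(j)}_1\tau^{n_k}=c_{j-1}\tau^p.
  \end{equation*}
  Neither symbol is divisible by $\tau$. Thus $p=n_k$, which means
  $\Delta=5G(2^{k'}-2^k)$.

  If $\Delta>0$, then $k$ is the exponent of the largest power of $2$ dividing
  $\Delta/(5G)$. This cannot be true for two different values of $k$. Hence
  $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:nads}]
  Let $(c_j)$ be an $L$-solution. We set $a^{(j)}=(c_{j-h_1},\dots,c_{j-h_4})$
  and
  \begin{equation*}
    y_j=\sum_{k=0}^8\sum_{i=1}^{\delta_k}c_{j-i}\tau^{(\delta_k-i)w+n_k}.
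  \end{equation*}
  Then $\tau^wy_{j+1}=y_j-\bigl(u(a^{(j)})-c_jW\bigr)$, and the expression in
  parentheses is a special digit. So $y_j\neq0$ and $\Phi^w(y_j)=y_{j+1}$, and we
  have found a non-trivial cycle.

  Now let $(x_p)$ be a non-trivial cycle. If all $\eta_j$ were ordinary, then
  \eqref{eq:minimal} would give
  \begin{equation*}
    \abs{x_{e_{j+1}}}\leq\abs{x_{e_j+w}}
    \leq2\abs\tau^{-w}\abs{x_{e_j}}<\abs{x_{e_j}}
  \end{equation*}
  for all $j$, contradicting periodicity. So some $\eta_j$ is special. By
  Lemma~\ref{lem:sync} and periodicity, all $\eta_j$ are special and
  $e_{j+1}=e_j+w$ for all $j$.

  Take any $j$ and normalise $e_j=0$. The terms with position in $[0,w)$ now come
  in pairs: at position $n_k$ we have $a^{(j)}_{\alpha(k)}\tau^{n_k}$ and
  $-c_{j-\delta_k}\tau^{n_k}$. For $1\leq k\leq4$ we apply Lemma~\ref{lem:gap}
  to $q=n_k-G-1$ and $q=n_k$, and get $a^{(j)}_{\alpha(k)}=c_{j-\delta_k}$. These
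  four slots cover all arguments of $F$. Thus
  $c_j=F(c_{j-h_1},\dots,c_{j-h_4})$. The number of non-zero digits in one period
  of the cycle is a period of $(c_j)$.
\end{proof}

\section{Realisation by Periodic Sequences of Odd Integers}
\label{sec:debruijn}

Let $(\Sigma,F)$ be a rule with $m$ symbols and let $L\geq3$. In de Bruijn's
setting each bit acts on its own, so we cannot assign an arbitrary message to a
block of bits. Instead, we let the carries of binary addition compute $F$.

Let $\lambda=\lceil\log_2(m+1)\rceil$ and $\nu=4\lambda$. We identify $\Sigma$
with a set of non-zero vectors in $\{0,1\}^\lambda$, and we extend $F$ by zero to
a map $f\colon(\{0,1\}^\lambda)^4\to\{0,1\}^\lambda$. Since $f(0)=0$, each
coordinate of $f$ is a polynomial over $\mathbb{F}_2$ without constant term:
\begin{equation}\label{eq:anf}
  f_v(a)\equiv\sum_{J\in\cJ_v}\ \prod_{(i,v')\in J}a_{i,v'}\pmod2
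  \qquad(1\leq v\leq\lambda).
\end{equation}
Here $\cJ_v$ is a family of non-empty subsets of
$\{1,\dots,4\}\times\{1,\dots,\lambda\}$. In what follows, $J$ runs through all
$2^\nu-1$ non-empty subsets of this set. For each $J$ we choose positive integers
$\omega(J,i,v)$, $(i,v)\in J$, with sum $2^\nu$.

Let $s\geq s_0=(2^\nu-1+\lambda)(\nu+1)$. We cut each block
$\{ts,\dots,ts+s-1\}$, in the same way for all $t\in\Z$, into intervals called
\emph{fields}. First comes a field $A(t,J)$ of length exactly $\nu+1$ for each
$J$. Then comes a field $B(t,v)$ of length at least $\nu+1$ for each
$1\leq v\leq\lambda$. The least and the greatest position of a field are its
\emph{bottom} and its \emph{top}. We draw the following weighted arrows:
\begin{itemize}
\item for $J\in\cJ_v$, an arrow of weight $1$ from the top of $A(t,J)$ to the
  bottom of $B(t,v)$;
\item for $(i,v)\in J$, an arrow of weight $\omega(J,i,v)$ from the bottom of
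  $B(t,v)$ to the bottom of $A(t+h_i,J)$.
\end{itemize}
Every arrow leads to a greater position. Writing $\omega$ for the weight of the
arrow in question, we define
\begin{equation}\label{eq:dp}
  d_p=1-\sum_{p\to q}\omega\,2^{q-p}.
\end{equation}
This is a sequence of odd integers with period $s$.

\begin{proposition}\label{pro:debruijn}
  The sequence \eqref{eq:dp} has a non-trivial cycle if and only if there is an
  $L$-solution. A non-trivial cycle of length $P$ gives a solution of period at
  most $P$.
\end{proposition}

\begin{proof}
  For a periodic sequence of bits $(\eps_p)$ we set
  \begin{equation*}
    u_p=\sum_{r\to p}\omega\,\eps_r\qquad\text{and}\qquad
    y_p=\sum_{\substack{r\to q\\ r<p\leq q}}\omega\,\eps_r2^{q-p}.
  \end{equation*}
  We have $0\leq u_p\leq2^\nu$, and $u_p=0$ unless $p$ is the bottom of a field.
  Further $2y_{p+1}=y_p-u_p+\eps_p(1-d_p)$. Hence a sequence $x_p=y_p+g_p$
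  satisfies \eqref{eq:db-step} if and only if
  \begin{equation}\label{eq:carry}
    2g_{p+1}=g_p+u_p-\eps_p.
  \end{equation}
  We call $(\eps_p)$ \emph{consistent} if $\sum_{j=0}^{n-1}\eps_{p+j}2^j=u_p$
  holds for every field, where $p$ is its bottom and $n$ its length.

  Let $(x_p)$ be a non-trivial cycle with bits $\eps_p$. We first show that they
  are consistent. For a field with bottom $p$ and length $n$, equation
  \eqref{eq:carry} gives
  \begin{equation}\label{eq:field}
    g_p+u_p=\sum_{j=0}^{n-1}\eps_{p+j}2^j+2^ng_{p+n},\qquad\text{so}\qquad
    g_{p+n}=\Bigl\lfloor\frac{g_p+u_p}{2^n}\Bigr\rfloor.
  \end{equation}
  Recall that $n\geq\nu+1$. If $g_p>0$, then $0\leq g_{p+n}<g_p$. If $g_p=0$,
  then $g_{p+n}=0$. If $g_p<0$, then $g_{p+n}\geq g_p$, with equality only for
  $g_p=-1$ and $u_p=0$. The sequence $(g_p)$ is periodic. So either $g_p=0$ at
  all bottoms, or $g_p=-1$ and $u_p=0$ at all bottoms. In the second case,
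  \eqref{eq:field} shows that all bits equal $1$, and then $u_p=2^\nu$ at the
  bottom of each $A(t,J)$, a contradiction. Thus the bits are consistent.

  Let $c_{t,v}$ be the bit at the bottom of $B(t,v)$, and let
  $c_t=(c_{t,v})_v$. The top bit of $A(t,J)$ is $1$ exactly when the number in
  this field is $2^\nu$, so it equals $\prod_{(i,v)\in J}c_{t-h_i,v}$. By
  \eqref{eq:anf} we conclude
  \begin{equation*}
    c_t=f(c_{t-h_1},\dots,c_{t-h_4}).
  \end{equation*}
  If all $c_t$ were zero, then all fields would contain zero, so
  $x_{p+1}=x_p/2$ for all $p$, and the cycle would be trivial. If $c_t\neq0$,
  then the argument of $f$ lies in $\dom F$, and in particular $c_{t-1}\neq0$. By
  periodicity, $(c_t)$ is an $L$-solution. It has period $P/s$.

  Conversely, let $(c_t)$ be an $L$-solution. We fill $A(t,J)$ with the binary
  expansion of the number $\sum_{(i,v)\in J}\omega(J,i,v)c_{t-h_i,v}$, and
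  $B(t,v)$ with that of the number of $J\in\cJ_v$ for which the top bit of
  $A(t,J)$ is $1$. By \eqref{eq:anf}, the bottom bit of $B(t,v)$ is $c_{t,v}$, so
  these bits are consistent. For a field with bottom $p$ and length $n$ we set
  $g_p=0$ and $g_{p+j}=\lfloor u_p/2^j\rfloor$ for $1\leq j<n$. Then
  \eqref{eq:carry} holds everywhere, so $x_p=y_p+g_p$ is a cycle. It is
  non-trivial because some $\eps_p$ equals $1$.
\end{proof}

\section{The Complexity of Recognising Digit Sets}
\label{sec:main}

We now combine Proposition~\ref{pro:machine} with the three realisations. All
reductions map accepted inputs to instances which have a non-trivial cycle. This
does no harm, as deterministic time and space classes are closed under
complementation.

\begin{theorem}[Completeness Theorem]\label{thm:complete}
  Each of the following problems is $\cc{PSPACE}$-complete under polynomial time
  many-one reductions.
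  \begin{enumerate}[(a)]
  \item Given an integer $b\geq2$ and a complete residue system $\cD$ modulo $b$
    with $0\in\cD$, decide whether $\cD$ is basic.
  \item For any fixed rational or imaginary quadratic integer $\tau$ with
    $\abs\tau>1$: given $w$ and a digit set $\cD$ of width $w$, decide whether
    $\cD$ is a $w$-NADS.
  \item Given odd integers $d_0,\dots,d_{s-1}$, decide whether their periodic
    continuation is basic.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The problems are in $\cc{PSPACE}$ by Lemmata~\ref{lem:criterion}
  and~\ref{lem:upper}.

  Let $\mathcal{A}$ be a language in $\cc{PSPACE}$ and let $x$ be an input. Let
  $\cM_x$ be the machine which writes $x$ on its tape and then runs a decision
  procedure for $\mathcal{A}$, rejecting if the tape is too short. Let $L\geq3$
  be a polynomial bound for the space needed. If $x\in\mathcal{A}$, then $\cM_x$
  accepts $L$. Otherwise it accepts no length at all. So
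  Proposition~\ref{pro:machine} gives, in polynomial time, a rule which has an
  $L$-solution if and only if $x\in\mathcal{A}$. Let $m$ be the number of its
  symbols.

  For (a) we apply Proposition~\ref{pro:basic} with $b=\tau=2(m+1)^4+2$. This
  gives $b$ digits with $O(L\log b)$ bits each. For (b) we apply
  Proposition~\ref{pro:nads} with $w=w_0$. Since $\abs\tau^G\leq38m\abs\tau$, the
  number of residue classes is at most
  $\abs\tau^{2w}\leq(38m\abs\tau)^{2560}$, which is polynomial in $m$. By
  \eqref{eq:minimal}, the minimal representatives can be found by exhaustive
  search, and all digits have $O(Lw)$ bits. For (c) we apply
  Proposition~\ref{pro:debruijn} with $s=s_0=O(m^4\log m)$. The families $\cJ_v$
  are obtained from the $2^\nu=O(m^4)$ values of $f$ by linear algebra, and the
  $d_p$ have $O(Ls)$ bits.

  In each case the instance is computed in polynomial time. By
  Lemma~\ref{lem:criterion}, its answer is negative if and only if
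  $x\in\mathcal{A}$.
\end{proof}

Next we fix the number of digits. The rule must then be fixed, too, and the only
place left for the input is the delay $L$.

\begin{theorem}[Hardness Theorem for a Fixed Number of Digits]\label{thm:fixed}
  There is an absolute constant $C$ with the following property. Consider any
  one of these problems:
  \begin{enumerate}[(a)]
  \item recognising the basic digit sets for one fixed base $\tau$ with
    $\abs\tau\geq C$;
  \item recognising the $w$-NADS for one fixed base $\tau$ and one fixed width
    $w\geq C$;
  \item recognising the basic sequences of one fixed period $s\geq C$.
  \end{enumerate}
  In sparse notation, the problem is $\cc{EXPSPACE}$-complete. In binary
  notation, it is not in $\cc{P}$ unless $\cc{E}=\cc{ESPACE}$.
\end{theorem}

\begin{proof}
  Let $\mathcal{A}\subseteq\{0,1\}^*$ be the language of encoded triples
  $(\mathcal{N},y,1^k)$ such that the deterministic Turing machine $\mathcal{N}$
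  accepts $y$ using at most $2^k$ bits of memory. It can be decided in space
  $O(2^n)$. Every language in $\cc{EXPSPACE}$ reduces to $\mathcal{A}$ in
  polynomial time, and for a language in $\cc{ESPACE}$ the output of this
  reduction has linear length.

  For a binary word $x$ of length $n$, let $\langle x\rangle$ be the odd integer
  with binary expansion $1x1$, and set
  \begin{equation*}
    L(x)=2^n\langle x\rangle,\qquad\text{so that}\qquad
    3\cdot2^n\leq L(x)<2^{2n+2}.
  \end{equation*}
  If $L(x)$ is an odd multiple of $L(x')$, then $x$ and $x'$ have the same
  length. Consequently $\langle x\rangle<2\langle x'\rangle$, and so $x=x'$.

  Let $\cM$ be a machine which, on a tape of length $\ell$, computes the binary
  expansion of $\ell$ and accepts if and only if $\ell=L(x)$ for some
  $x\in\mathcal{A}$. This takes space $O(\ell)$, so $\ell$ cells suffice after
  enlarging the tape alphabet. Let $(\Sigma,F)$ be the rule of
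  Proposition~\ref{pro:machine}. By the preceding paragraph, it has an
  $L(x)$-solution if and only if $x\in\mathcal{A}$.

  This rule does not depend on $x$, so its number of symbols $m$ is an absolute
  constant. Since $\abs\tau\geq\sqrt2$, the number $w_0$ of
  Section~\ref{sec:nads} is bounded independently of $\tau$. We choose $C$ larger
  than this bound, than $2(m+1)^4+2$ and than $s_0$. Then
  Proposition~\ref{pro:basic}, \ref{pro:nads} or~\ref{pro:debruijn}, applied with
  $L=L(x)$, gives an instance of the problem under consideration whose answer is
  negative if and only if $x\in\mathcal{A}$.

  Each digit of this instance is a sum of a bounded number of terms $a\tau^k$,
  where the $a$ do not depend on $L$ and the exponents $k$ are affine functions
  of $L$. So its sparse notation can be computed in time polynomial in $n$.
  Together with Lemma~\ref{lem:upper}, this proves $\cc{EXPSPACE}$-completeness.
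  Its binary notation has length $O(L(x))$ and can be computed in time
  $2^{O(n)}$. A polynomial time algorithm for binary notation would therefore
  give $\mathcal{A}\in\cc{E}$, and hence $\cc{ESPACE}=\cc{E}$.
\end{proof}

If $H$ is the largest absolute value of a digit, then the proof of
Lemma~\ref{lem:upper} bounds the length of a cycle by a power of $H$. The next
corollary shows that a search for cycles really has to go that far.

\begin{corollary}[Long Cycles]\label{cor:long}
  For each problem in Theorem~\ref{thm:fixed} there are $\rho>0$ and infinitely
  many instances which have a non-trivial cycle, but none of length less than
  $H^\rho$.
\end{corollary}

\begin{proof}
  Take the instances above with $x\in\mathcal{A}$. They satisfy $\log H=O(L(x))$.
  A non-trivial cycle of length $P$ gives an $L(x)$-solution of period at most
  $P$. The divisor $\ell$ in Proposition~\ref{pro:machine}(b) has to be $L(x)$
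  itself, so $P\geq2^{L(x)}$.
\end{proof}

Infinite families of basic digit sets often depend on one exponent, as the sets
$\{0,1,2-3^n\}$ for the base $3$ do. There is no general method for verifying
such families.

\begin{corollary}[One-Parameter Families]\label{cor:families}
  No algorithm decides, given $b\geq2$ and integers $\alpha_r$, $\beta_r$ for
  $0\leq r<b$, whether $\{\alpha_r+\beta_rb^n:0\leq r<b\}$ is a basic digit set
  for the base $b$ for all $n\geq2$.
\end{corollary}

\begin{proof}
  Given a Turing machine $\mathcal{N}$ with a one-sided tape, let $\cM$ accept
  $\ell$ if and only if $\mathcal{N}$ halts on the empty input without leaving
  the first $\ell$ cells. By Proposition~\ref{pro:machine}, the associated rule
  has an $L$-solution for some $L\geq3$ if and only if $\mathcal{N}$ halts. The
  digit sets $\cD_L$ of Section~\ref{sec:basic} have the required form with
  $n=L-1$, see \eqref{eq:special-basic}. So they are all basic if and only if
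  $\mathcal{N}$ does not halt.
\end{proof}

\begin{remark}
  The constant $C$ in Theorem~\ref{thm:fixed} can be computed, but it is large.
  Our results say nothing about the smallest cases, such as de Bruijn's period
  $2$ or the sets $\{0,1,x\}$ of Muir and Stinson. We also do not know whether
  the problems of Theorem~\ref{thm:fixed} are $\cc{PSPACE}$-hard in binary
  notation.
\end{remark}

\end{document}
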